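\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\title[Density blowup in the Euler-Poisson-alignment system]{The density controls singularity formation in the multi-dimensional Euler-Poisson-alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\dd{\mathrm{d}}
\def\pa{\partial}
\def\D{\mathcal{D}}
\def\Mt{\widetilde{M}}
\def\Ht{\widetilde{H}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nm}[1]{\|#1\|_\infty}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
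We study singularity formation for the pressureless Euler-Poisson equations with variable background and velocity alignment in dimension $n\ge2$. The data are large, no symmetry is imposed, and the Poisson force is fully nonlocal. The known obstacle in this setting is the spectral gap of the velocity gradient. We prove that it cannot cause a singularity by itself. For the damped or undamped Euler-Poisson equations, a two-dimensional solution, or an irrotational solution in any dimension, stays smooth as long as $\int\|\rho\|_{L^\infty}\,\dd t$ is finite. For general alignment and general data, it suffices to control the vorticity as well.

For irrotational flows we also show that a singularity is either a stable caustic of corank one, with density of exact order $(T_*-t)^{-1}$, or has blowup exponent at least $2$. If the force is attractive, the exponent is $1$ or $2$. In the undamped attractive case, each initial density admits at most one irrotational velocity of prescribed mean that yields a global smooth solution.
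\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this paper is the \emph{Euler-Poisson-alignment} (EPA) system on the torus $\T^n=\R^n/\mathbb{Z}^n$, $n\ge2$:
\begin{equation}\label{eq:EPA}
\begin{cases}
 \,\pa_t\rho+\nabla\cdot(\rho u)=0,\\
 \,\pa_tu+u\cdot\nabla u=-k\nabla\phi+\displaystyle\int_{\T^n}\psi(x-y)\big(u(y)-u(x)\big)\rho(y)\,\dd y,\\
 \,-\Delta\phi=\rho-c,
\end{cases}
\end{equation}
with initial density $\rho_0$ and initial velocity $u_0$. The Poisson force is repulsive for $k>0$ and attractive for $k<0$. The function $c=c(x,t)$ is the background state and $\psi$ is the communication protocol. The choice $\psi\equiv0$ gives the \emph{Euler-Poisson equations} of cold plasma and of self-gravitating dust. A positive constant $\psi$ adds linear damping toward the mean velocity.

\subsection{The one-dimensional system}
Engelberg, Liu and Tadmor \cite{ELT} found the sharp \emph{critical threshold} between global regularity and blowup for the 1D Euler-Poisson equations. Alignment was included in \cite{CCTT,BLT}, and variable backgrounds were treated in \cite{CKKT}. Luan, Tan and Wu \cite{LTW} handled both effects together.

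One fact underlies all these results. Along a characteristic, $1/\rho$ solves a linear system with bounded coefficients. A smooth solution can therefore break down in only one way: $1/\rho$ reaches zero.

\subsection{The multi-dimensional system}
For $n\ge2$, the velocity gradient solves a matrix Riccati equation forced by the Riesz transforms $\nabla^2\Delta^{-1}(\rho-c)$. These are not bounded by $\|\rho\|_{L^\infty}$. They drive the \emph{spectral gap}, the difference between the extreme eigenvalues of the symmetric part of $\nabla u$, and the gap feeds back into the divergence. Its control is named as the main difficulty in \cite{ChengT,WTB} and in \cite[Section 6.5]{LTW}.

Earlier work avoids this difficulty in several ways. The restricted model of \cite{LT} discards the nonlocal part of the force, and radial symmetry makes it explicit \cite{WTB,Tan,CS,BL}. Lee \cite{Lee} imposes an a priori growth condition on it. For attractive forces the gap has a favorable sign, which gives the blowup conditions of \cite{ChaeT,ChengT}. Those conditions bound the lifespan from above, but they do not describe the first singularity. When $k=0$ the Riesz transforms are absent; see \cite{HT,ChoiT} for thresholds and \cite{CEH} for generic singularities of the force-free system.

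To our knowledge, it has remained open whether the one-dimensional fact above survives. The standard continuation criterion requires $\nabla u\in L^1_tL^\infty_x$. The logarithmic argument of Beale, Kato and Majda \cite{BKM} reduces $\nabla u$ to the vorticity and the divergence, but it does not remove the divergence; see \cite{Brauer,Liu} for criteria of this kind with pressure. Criteria in terms of the density alone are known for the Vlasov-Poisson system \cite{Batt} and for the compressible Navier-Stokes equations \cite{SWZ}. They rely on a smooth distribution of velocities or on viscosity, and \eqref{eq:EPA} has neither.

\subsection{Singularities are density blowups}
We show that the one-dimensional fact does survive, for either sign of $k$ and any smooth background. If $\psi$ is constant, and the flow is two-dimensional or irrotational, then
\[
 T_*<\infty\quad\Longrightarrow\quad\int_0^{T_*}\|\rho(t)\|_{L^\infty}\,\dd t=\infty,
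\]
where $T_*$ is the lifespan. The general case is covered by adding the vorticity to the integrand (Theorem \ref{thm:criterion}). We then describe the singularity (Theorem \ref{thm:structure}), and we show that for attractive irrotational flows the subcritical set collapses to a graph (Theorem \ref{thm:attractive}).

The proof reverses the usual order of estimates. Instead of bounding the spectral gap by the Riesz transforms, we bound it first, in $L^2$ along each characteristic. For this we use only the trace and the antisymmetric part of the Riccati equation, and neither contains a Riesz transform. The resulting bound limits the H\"older norm of $\rho$ to polynomial growth, so the Riesz transforms exceed the density by at most a logarithm. This loss is harmless because the deformation gradient solves an equation of second order in time.

Several ingredients are classical. The trace equation is that of Raychaudhuri \cite{Ray}, and integrating a Riccati equation along trajectories goes back to Hopf \cite{Hopf}. In the attractive case, Loeper \cite{Loeper} obtained interior density bounds and uniqueness for the two-point boundary value problem in time. Our uniqueness argument uses the monotonicity identity of Lasry and Lions \cite{LL}.

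\subsection{Outline of the paper}
Section \ref{sec:results} states the theorems. Section \ref{sec:gap} contains the estimates on the spectral gap and the Riesz transforms, and Section \ref{sec:proof} applies them. The finer results on irrotational flows are proved in Section \ref{sec:spectral}. Section \ref{sec:extension} lists what remains open, and Appendix \ref{sec:LWP} recalls the local theory.

\section{Statements of main results}\label{sec:results}
Throughout, $k\in\R$ is arbitrary unless stated otherwise. The background has the same mass as the fluid,
\begin{equation}\label{A1}\tag{A1}
 \int_{\T^n}c(x,t)\,\dd x=\int_{\T^n}\rho_0(x)\,\dd x=:m,
\end{equation}
and the coefficients are regular:
\begin{equation}\label{A2}\tag{A2}
 c\in C^\infty\big(\T^n\times[0,\infty)\big),\qquad\psi\in C^2(\T^n).
\end{equation}
We fix an integer $s>\frac n2+1$ and take initial data with
\begin{equation}\label{A3}\tag{A3}
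 (\rho_0,u_0)\in H^s(\T^n)\times H^{s+1}(\T^n),\qquad\rho_0>0.
\end{equation}
Matrices carry the Frobenius norm. We write $\nm{f}$ for the supremum norm in $x$, and $[f]$ for the H\"older seminorm of exponent $\frac12$ in $x$.

\subsection{Reformulation of the system}
Let $X(x,t)$ be the flow of $u$, with $X(x,0)=x$. A prime denotes the time derivative along this flow. Set
\[
 M=(\pa_ju_i)_{ij},\quad S=\tfrac12(M+M^\top),\quad\omega=\tfrac12(M-M^\top),\quad\theta=\tr M,\quad\nu=\psi*\rho.
\]
Thus $\omega$ is the vorticity, and the spectral gap is at most $\sqrt2\,|S|$. Differentiating \eqref{eq:EPA} gives
\begin{equation}\label{eq:M}
 \rho'=-\theta\rho,\qquad M'+M^2+\nu M=H:=-k\nabla^2\phi+B,
\end{equation}
where
\[
 B(x)=\int_{\T^n}\big(u(y)-u(x)\big)\otimes\nabla\psi(x-y)\,\rho(y)\,\dd y.
\]
The trace and the antisymmetric part of the equation for $M$ are
\begin{align}
 \theta'+|S|^2-|\omega|^2+\nu\theta&=k(\rho-c)+\tr B,\label{eq:theta}\\
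 \omega'+S\omega+\omega S+\nu\omega&=\tfrac12(B-B^\top).\label{eq:omega}
\end{align}
The deformation gradient $F=\nabla_xX$ and the Jacobian $J=\det F$ satisfy
\begin{equation}\label{eq:F}
 F'=MF,\qquad F''+\nu F'=HF,\qquad\rho(X(x,t),t)\,J(x,t)=\rho_0(x).
\end{equation}

If $\psi$ is constant, then $\nu$ is constant and $B=0$. In that case \eqref{eq:omega} shows that $\omega\equiv0$ is preserved. We denote by $\D$ the set of \emph{irrotational} data, namely data satisfying \eqref{A3} with mass $m$ and $\omega(\cdot,0)=0$. It carries the topology of $H^s\times H^{s+1}$.

\subsection{Local well-posedness}
The following result is standard; see Appendix \ref{sec:LWP}.

\begin{proposition}[Local well-posedness]\label{prop:LWP}
Under \eqref{A1}--\eqref{A3}, system \eqref{eq:EPA} has a unique maximal solution $(\rho,u)\in C([0,T_*);H^s\times H^{s+1})$, and $\rho>0$. If $T_*<\infty$, then
\begin{equation}\label{eq:old}
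 \int_0^{T_*}\nm{\nabla u(t)}\,\dd t=\infty.
\end{equation}
For each $t_0<T_*$, solutions with nearby data of mass $m$ exist on $[0,t_0]$, and $(\rho,\nabla u)(t_0)\in C^{1/2}$ depends continuously on the data.
\end{proposition}

\subsection{Global regularity versus finite time blowup}
Our main result removes the divergence and the strain from \eqref{eq:old}.

\begin{theorem}[Regularity criterion]\label{thm:criterion}
Assume \eqref{A1}--\eqref{A3}, and suppose that $T_*<\infty$.
\begin{enumerate}
\item[(i)] If $\psi$ is constant, and either $n=2$ or the data are irrotational, then
\[
 \int_0^{T_*}\nm{\rho(t)}\,\dd t=\infty.
\]
\item[(ii)] If $n=2$ and $\psi$ is arbitrary, then
\[
 \int_0^{T_*}\big(\nm{\rho(t)}+\nm{1/\rho(t)}\big)\,\dd t=\infty.
\]
\item[(iii)] For all $n$ and $\psi$,
\[
 \int_0^{T_*}\big(\nm{\rho(t)}+\nm{\omega(t)}\big)\,\dd t=\infty.
\]
If $\rho$ stays bounded, then $\limsup_{t\to T_*}(T_*-t)^a\nm{\omega(t)}=\infty$ for every $a<3$.
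\end{enumerate}
\end{theorem}

The last assertion excludes singularities with bounded density in which the vorticity grows at the self-similar rate $(T_*-t)^{-1}$.

We next describe the singularity. The model is the ``pancake'' of Zel'dovich \cite{Zel}, in which the fluid collapses in exactly one direction.

\begin{definition}\label{def:caustic}
The solution forms a \emph{simple caustic} at $T_*<\infty$ if the following hold.
\begin{itemize}
\item The maps $X(\cdot,t)$ converge in $C^1$ as $t\to T_*$. The limit $F_*$ of $F$ is singular on a nonempty set $\Gamma$, and it has rank $n-1$ there.
\item There is $C>0$ such that $C^{-1}\le(T_*-t)\nm{\rho(t)}\le C$ on $[0,T_*)$.
\item Along each characteristic issued from $\Gamma$, the product $(T_*-t)\rho$ has a positive finite limit, and $(T_*-t)\nabla\cdot u\to-1$.
\end{itemize}
\end{definition}

Define the \emph{blowup exponent}
\[
 \beta=\limsup_{t\to T_*}\frac{\log\nm{\rho(t)}}{\log\big(1/(T_*-t)\big)}.
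\]

\begin{theorem}[Structure of singularities]\label{thm:structure}
Assume \eqref{A1}--\eqref{A3}, and suppose that $T_*<\infty$.
\begin{enumerate}
\item[(i)] If $\nm{\rho(t)}+\nm{\omega(t)}\le C(T_*-t)^{-1}$, then the singularity is a simple caustic. When $n=2$ and $\psi$ is constant, the bound on $\rho$ suffices.
\item[(ii)] Let $\psi$ be constant and the data irrotational. Then either the singularity is a simple caustic, and $\beta=1$, or else $\beta\ge2$.
\item[(iii)] Let $\psi$ be constant. The data that form a simple caustic are an open subset of $\D$, and $T_*$ is continuous on this subset.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]\label{rem:sharp}
Take $k=1$, $c=\rho_0=1$, $\psi=0$ and $u_0=\frac{\alpha}{2\pi}\sin(2\pi x_1)\,e_1$. Then $J=1+\alpha\cos(2\pi x_1)\sin t$. For $0\le\alpha<1$ the solution is global. For $\alpha>1$ it forms a simple caustic, so $\nm\rho$ cannot be replaced by $\nm\rho^p$ with $p<1$ in Theorem \ref{thm:criterion}. For $\alpha=1$ we have $\beta=2$. Hence the gap in Theorem \ref{thm:structure}(ii) is optimal, and the stability in (iii) fails at $\beta=2$.
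\end{remark}

For attractive forces in one dimension, the subcritical region can shrink to a line \cite{CKKT}; see also \cite[Section 6.4]{LTW}. The next theorem gives the counterpart in every dimension.

\begin{theorem}[Attractive force]\label{thm:attractive}
Assume \eqref{A1}--\eqref{A3}. Let $k<0$, let $\psi\ge0$ be constant, let $c$ be bounded, and let the data be irrotational.
\begin{enumerate}
\item[(i)] With a constant that depends only on $n$, $k$, $\nu$ and $\sup|c|$,
\begin{equation}\label{eq:universal}
 \nm{\rho(t)}\le C\big(1+t^{-2}+(T_*-t)^{-2}\big),\qquad0<t<T_*.
\end{equation}
In particular, every singularity has $\beta\in\{1,2\}$.
\item[(ii)] The lifespan $T_*:\D\to(0,\infty]$ is continuous.
\item[(iii)] Suppose that $\psi\equiv0$ or that $c$ is constant. Given $\rho_0$ and $V\in\R^n$, there is at most one irrotational $u_0$ with $\int u_0\,\dd x=V$ for which $T_*=\infty$. Hence the density blows up in finite time for an open and dense subset of $\D$.
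\end{enumerate}
\end{theorem}

Nontrivial global solutions do exist. If $\psi=0$, $c$ is constant and $\rho_0=\rho_0(x_1)$, the exceptional velocity is $u_0=V+v(x_1)e_1$, where $v$ has mean zero and $\pa_1v=\sqrt{|k|/c}\,(\rho_0-c)$.

\section{Control of the spectral gap}\label{sec:gap}
From now on we write $T=T_*$. Conservation of mass gives $\nm\nu+\nm{\nabla\nu}\le C$. We use the classical potential estimates (see, e.g., \cite[Chapter 4]{MB})
\begin{equation}\label{eq:potential}
\begin{gathered}
 \nm{\nabla\phi}\le C\big(1+\nm\rho^{1-1/n}\big),\qquad[\nabla^2\phi]\le C(1+[\rho]),\\
 \nm{\nabla^2\phi}\le C(1+\nm\rho)\log(e+[\rho]),
\end{gathered}
\end{equation}
where $C$ depends on $m$ and on the $C^1$ norm of $c(\cdot,t)$.

In this section we assume that
\begin{equation}\label{U}\tag{U}
 \psi\text{ is constant, or }u\text{ is bounded on }\T^n\times[0,T).
\end{equation}
Along characteristics, $|u'|\le|k|\nm{\nabla\phi}+2m\nm\psi\nm u$. Hence \eqref{U} holds whenever $T<\infty$ and $\int_0^T\nm\rho^{1-1/n}\,\dd t<\infty$. Since $M$ has mean zero, $\nm M\le C[M]$. Thus \eqref{U} and the formula for $B$ imply
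\begin{equation}\label{eq:B}
 \nm B\le C,\qquad[H]\le C\big(1+[\rho]+[M]\big).
\end{equation}

\subsection{An inequality along characteristics}
The first lemma is the key estimate. We write $k_\pm=\max\{\pm k,0\}$.

\begin{lemma}\label{lem:gap}
Let $I\subset(0,T)$ be a compact interval, and consider a characteristic on which $\int_I|\omega|\,\dd t\le\frac14$. For every Lipschitz function $\chi\ge0$ that vanishes at the endpoints of $I$,
\begin{equation}\label{eq:gap}
 \int_I\chi^2\big(|M|^2+k_-\rho\big)\,\dd t\le C\int_I\big((\chi')^2+\chi^2+k_+\chi^2\rho\big)\,\dd t.
\end{equation}
The constant depends only on $n$, $k$ and the bounds for $\nu$, $c$ and $B$.
\end{lemma}

\begin{proof}
Set
\[
 Z=\int_I\chi^2|S|^2,\qquad W=\int_I\chi^2|\omega|^2,\qquad P=\int_I\big((\chi')^2+\chi^2\big).
\]
By \eqref{eq:omega}, $|\omega|'\le2|S||\omega|+C|\omega|+C$ almost everywhere. Integrating $(\chi^2|\omega|)'$ from the left endpoint gives
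\[
 \sup_I\chi^2|\omega|\le2\sqrt{WZ}+C\sqrt{WP}+CP\le2W+Z+CP.
\]
The hypothesis gives $W\le\frac14\sup_I\chi^2|\omega|$, and therefore
\begin{equation}\label{eq:W}
 W\le\tfrac12Z+CP.
\end{equation}
Now multiply \eqref{eq:theta} by $\chi^2$ and integrate by parts. Using $|\theta|\le\sqrt n\,|S|$ and \eqref{eq:W}, we find
\[
 Z-k\int_I\chi^2\rho\le W+C\sqrt{ZP}+CP\le\tfrac34Z+CP.
\]
Together with \eqref{eq:W} and $|M|^2=|S|^2+|\omega|^2$, this proves \eqref{eq:gap}.
\end{proof}

We apply the lemma with $I=[t-\delta,t+2\delta]$ and $\delta\le1$, taking $\chi$ piecewise linear and equal to $1$ on the middle third. This gives
\begin{equation}\label{eq:gaplocal}
 \int_t^{t+\delta}\big(|M|^2+k_-\rho\big)\le C\Big(\frac1\delta+k_+\int_I\rho\Big).
\end{equation}
Note that the estimate uses the existence of the solution up to the later time $t+2\delta$.

\subsection{Propagation of H\"older regularity}
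The bound \eqref{eq:gaplocal} holds on each characteristic, but it gives no bound on $\int\nm M\,\dd t$. It is nevertheless enough for H\"older norms, because these compare only two characteristics at a time.

\begin{lemma}\label{lem:holder}
Let $0<\delta\le1$, and let $I=[t_0,t_1]\subset[0,T)$ have length at most $\delta$. Suppose that on every characteristic
\[
 \int_I|M|\,\dd t\le K,\qquad\sup_I\rho\le K\delta^{-2}.
\]
Then $Y_\delta:=1+\delta^2[\rho]+\delta[M]$ satisfies $Y_\delta(t)\le C_KY_\delta(t_0)$ on $I$, with $C_K$ independent of $\delta$.
\end{lemma}

\begin{proof}
By $F'=MF$, the flow map between any two times in $I$ has Lipschitz constant at most $e^K$, in either direction. Hence the distance $d(t)$ between two characteristics varies by at most a factor $e^K$ on $I$.

Use the subscripts $1$ and $2$ for values on the two characteristics. By \eqref{eq:M},
\begin{align*}
 (\rho_1-\rho_2)'&=-\theta_1(\rho_1-\rho_2)-\rho_2(\theta_1-\theta_2),\\
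 (M_1-M_2)'&=-M_1(M_1-M_2)-(M_1-M_2)M_2-\nu_1(M_1-M_2)\\
 &\quad-(\nu_1-\nu_2)M_2+H_1-H_2.
\end{align*}
By \eqref{eq:B},
\[
 |\nu_1-\nu_2||M_2|+|H_1-H_2|\le C\big(1+[\rho]+[M]\big)d^{1/2}\le C\delta^{-2}Y_\delta\,d^{1/2}.
\]
Thus $y=\delta^2|\rho_1-\rho_2|+\delta|M_1-M_2|$ satisfies
\[
 y'\le C_K\big(|M_1|+|M_2|+\delta^{-1}\big)y+C\delta^{-1}Y_\delta\,d^{1/2}.
\]
The coefficient of $y$ has integral at most $C_K$ over $I$. We integrate, divide by $d(t)^{1/2}$, and take the supremum over all pairs. This gives
\[
 Y_\delta(t)\le C_KY_\delta(t_0)+\frac{C_K}\delta\int_{t_0}^tY_\delta(\tau)\,\dd\tau,
\]
and Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{A bound on the Riesz transforms}
For $T<\infty$ and $a\ge1$, define
\[
 \ell_a(t)=1+\int_0^t(T-\tau)^{-a}\,\dd\tau,\qquad\ell(t)=\ell_1(t)=1+\log\frac T{T-t}.
\]

\begin{proposition}\label{prop:riesz}
Let $T<\infty$, and assume \eqref{U} and one of the following conditions:
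\begin{enumerate}
\item[(a)] $a=1$ and $\int_0^T(\nm\rho+\nm\omega)\,\dd t<\infty$;
\item[(b)] $a\ge1$ and $\nm\rho^{1/2}+\nm\omega\le C(T-t)^{-a}$.
\end{enumerate}
Then, for $0\le t<T$,
\begin{equation}\label{eq:riesz}
 \log\big(e+[\rho]+[M]\big)\le C\ell_a(t),\qquad\nm H\le C(1+\nm\rho)\,\ell_a(t).
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta(t)=\eta(T-t)^a$ and $I(t)=[t-\delta(t),t+2\delta(t)]$, where $0<\eta\le\frac14$. If $T-t\le1$, then $T-\tau\ge\frac12(T-t)$ for $\tau\in I(t)$. Under either condition we can therefore choose $\eta$ small, and $t_0\ge T-1$ close to $T$, so that for all $t\in[t_0,T)$
\[
 I(t)\subset(0,T),\qquad\int_{I(t)}\nm\omega\le\frac14,\qquad\delta(t)\int_{I(t)}\nm\rho\le C.
\]

Define $\delta_j=\delta(t_j)$ and $t_{j+1}=t_j+\delta_j$. Then $t_j\to T$ and $(3/4)^a\delta_j\le\delta_{j+1}\le\delta_j$. On every characteristic, \eqref{eq:gaplocal} and the Cauchy-Schwarz inequality give
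\[
 \int_{t_j}^{t_{j+1}}|M|^2\le\frac C{\delta_j},\qquad\int_{t_j}^{t_{j+1}}|M|\le C.
\]
Since $\rho'=-\theta\rho$, the density along the characteristic is comparable on $[t_j,t_{j+1}]$ to its time average, which is at most $C\delta_j^{-2}$. Hence Lemma \ref{lem:holder} applies on each of these intervals, with the same $K$.

Because $Y_{\delta_{j+1}}\le Y_{\delta_j}$, induction yields $Y_{\delta_j}\le C^{j+1}$ on $[t_j,t_{j+1}]$. Also $\delta_j^{-2}\le C^{j+1}$. Thus $\log(e+[\rho]+[M])\le C(j+1)$ on this interval. Since $\delta$ is decreasing,
\[
 j\le\int_{t_0}^{t_j}\frac{\dd\tau}{\delta(\tau)}\le C\ell_a(t_j).
\]
This proves the first bound on $[t_0,T)$, and on $[0,t_0]$ it holds by continuity. The second bound follows from \eqref{eq:potential} and \eqref{eq:B}.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{The flow map at the singular time}
We now use the second-order equation in \eqref{eq:F}.

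\begin{lemma}\label{lem:flow}
Let $T<\infty$ and assume \eqref{U}. Suppose that $\int_0^T(T-t)\nm H\,\dd t<\infty$. Then
\begin{equation}\label{eq:Fprime}
 \nm{F'(t)}\le C+C\int_0^t\nm H\,\dd\tau,
\end{equation}
and $F$ converges uniformly as $t\to T$ to a continuous limit $F_*$. The set $\Gamma=\{\det F_*=0\}$ is nonempty. If moreover $\int_0^T\nm{F'}^2\,\dd t<\infty$, then $J'$ is bounded and converges uniformly as $t\to T$.
\end{lemma}

\begin{proof}
As $\nu$ is bounded, \eqref{eq:F} gives $|F'(t)|\le C+C\int_0^t\nm H|F|\,\dd\tau$. A second integration gives
\[
 |F(t)|\le C+C\int_0^t(T-\tau)\nm H|F|\,\dd\tau.
\]
By Gr\"onwall's inequality $F$ is bounded, and \eqref{eq:Fprime} follows. The right-hand side of \eqref{eq:Fprime} is integrable on $(0,T)$, so $F$ converges uniformly.

If $\Gamma$ were empty, $J$ would have a positive lower bound on $\T^n\times[0,T]$, and $F^{-1}$ would be bounded. Then $\nm M=\nm{F'F^{-1}}$ would be integrable, contrary to \eqref{eq:old}.

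Finally, $J'=\theta J$, $J\rho=\rho_0$ and \eqref{eq:theta} imply
\[
 J''+\nu J'=J\big(\theta^2-\tr M^2\big)+k\rho_0+J(\tr B-kc).
\]
The first term on the right is a polynomial in $F$ and $F'$, quadratic in $F'$:
\[
 J\big(\theta^2-\tr M^2\big)=\frac{\dd^2}{\dd\epsilon^2}\det(F+\epsilon F')\Big|_{\epsilon=0}.
\]
Therefore $|J''+\nu J'|\le C(1+\nm{F'}^2)$. If this bound is integrable, then $J'$ is bounded and $\nm{J''}$ is integrable.
\end{proof}

\subsection{The regularity criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We begin with (iii). Suppose that $\int_0^T(\nm\rho+\nm\omega)\,\dd t<\infty$. Then \eqref{U} holds, and Proposition \ref{prop:riesz}(a) gives $\nm H\le C(1+\nm\rho)\ell$. Since $(T-t)\ell$ is bounded, Lemma \ref{lem:flow} applies. Since $\ell$ is increasing, \eqref{eq:Fprime} gives $\nm{F'}\le C\ell$, which is square integrable. Hence $J'$ is bounded. For $x\in\Gamma$ we get $J(x,t)\le C(T-t)$, and so
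\[
 \nm{\rho(t)}\ge\frac{\rho_0(x)}{J(x,t)}\ge\frac1{C(T-t)}.
\]
This contradicts the integrability of $\nm\rho$.

Next suppose that $\rho$ is bounded and that $\nm\omega\le C(T-t)^{-a}$ for some $a<3$. We may assume $a>1$. Again \eqref{U} holds, and Proposition \ref{prop:riesz}(b) gives $\nm H\le C(T-t)^{1-a}$. Since $a<3$, Lemma \ref{lem:flow} applies, and $\Gamma\ne\emptyset$. This is impossible, because $J=\rho_0/\rho$ is bounded below.

For irrotational data and constant $\psi$, part (i) is a special case of (iii). When $n=2$ we have $S\omega+\omega S=\theta\omega$, and \eqref{eq:omega} becomes
\[
 \Big(\frac\omega\rho\Big)'+\nu\,\frac\omega\rho=\frac{B-B^\top}{2\rho}.
\]
Consequently
\begin{equation}\label{eq:2D}
 \nm{\omega(t)}\le C\nm{\rho(t)}\Big(1+\int_0^t\nm B\nm{1/\rho}\,\dd\tau\Big).
\end{equation}
If $\psi$ is constant, then $B=0$. If the integral in (ii) is finite, then \eqref{U} holds and $B$ is bounded. In both cases $\nm\omega\le C\nm\rho$, so (i) and (ii) follow from (iii).
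\end{proof}

\subsection{Simple caustics}

\begin{proof}[Proof of Theorem \ref{thm:structure}(i)]
The last sentence of the statement follows from \eqref{eq:2D}. The bound on $\rho$ makes $\nm\rho^{1-1/n}$ integrable. Thus $u$ is bounded, and $X$ converges uniformly. Proposition \ref{prop:riesz}(b) with $a=1$ gives $\nm H\le C\ell/(T-t)$. By Lemma \ref{lem:flow},
\[
 \nm{F'}\le C\ell^2,\qquad\nm{F(t)-F_*}\le C(T-t)\ell^2,
\]
the set $\Gamma$ is nonempty, and $J'$ converges uniformly to a limit $J'_*$.

By hypothesis, $J=\rho_0/\rho\ge(T-t)/C$. Hence, for $x\in\Gamma$, we have $J'_*(x)<0$ and $J(x,t)/(T-t)\to|J'_*(x)|$. It follows that
\[
 (T-t)\rho\to\frac{\rho_0(x)}{|J'_*(x)|},\qquad(T-t)\theta=(T-t)\frac{J'}J\to-1.
\]
The first limit also gives the lower bound on $(T-t)\nm\rho$. If $F_*(x)$ had rank at most $n-2$, we would have $J\le C|F-F_*|^2\le C(T-t)^2\ell^4$. This contradicts $J\ge(T-t)/C$.
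\end{proof}

Parts (ii) and (iii) are proved in Section \ref{sec:spectral}.

\subsection{The attractive force}

\begin{proof}[Proof of Theorem \ref{thm:attractive}]
\textbf{Step 1:} The density bound. Here $\omega=0$, $B=0$ and $k_+=0$. Apply \eqref{eq:gaplocal} with $\delta=\frac13\min\{1,t,T-t\}$. On every characteristic,
\[
 \int_t^{t+\delta}|M|\le C,\qquad\int_t^{t+\delta}\rho\le\frac C\delta.
\]
The first bound makes $\rho(t)$ comparable to its average over $[t,t+\delta]$, so $\rho(t)\le C\delta^{-2}$. This is \eqref{eq:universal}. With Theorem \ref{thm:structure}(ii), it gives $\beta\in\{1,2\}$.

\medskip\noindent\textbf{Step 2:} Continuity of the lifespan. Lower semicontinuity is part of Proposition \ref{prop:LWP}. Suppose $T<\infty$. By Theorem \ref{thm:criterion}(i), there are times $t$ arbitrarily close to $T$ at which $R=\nm{\rho(t)}$ is arbitrarily large. All solutions with sufficiently close data have maximal density at least $R/2$ at time $t$. By \eqref{eq:universal}, their lifespans are at most $t+CR^{-1/2}$. This proves upper semicontinuity.

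\medskip\noindent\textbf{Step 3:} A monotonicity identity. Let $(\rho_i,u_i)$, $i=1,2$, be global solutions with the same $\rho_0$ and the same $V$. By \eqref{eq:theta}, each satisfies
\[
 \theta'\le-\frac{\theta^2}n-\nu\theta+|k|\sup|c|.
\]
Hence $\theta$ is bounded above. It is also bounded below, since a sufficiently negative value would reach $-\infty$ in finite time.

If $\psi\equiv0$, then $\int u_i\,\dd x$ is conserved. If $c$ is constant, then $\int\rho_i\nabla\phi_i\,\dd x=0$, so $\bar u_i=m^{-1}\int\rho_iu_i\,\dd x$ is conserved. In this second case $V_i(t)=\int u_i\,\dd x$ solves $\frac{\dd}{\dd t}V_i=\nu(\bar u_i-V_i)$. We then subtract $V_i(t)$ from $u_i$ and translate $x$ by $\int_0^tV_i$, keeping the same notation. In both cases the two velocities have equal means at all times and satisfy
\[
 \pa_tu_i+\nabla\big(\tfrac12|u_i|^2+k\phi_i\big)+\nu u_i=0.
\]
Write $u_1-u_2=\nabla\sigma$ with $\int\sigma\,\dd x=0$. Since $\Delta\sigma=\theta_1-\theta_2$ is bounded, $\sigma$ and $\nabla\sigma$ are bounded uniformly in time. Let $\Phi=\phi_1-\phi_2$ and
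\[
 Q(t)=\int\sigma(\rho_1-\rho_2)\,\dd x=\int\nabla\sigma\cdot\nabla\Phi\,\dd x.
\]
Up to a function of $t$ in the first equation,
\begin{align*}
 \pa_t\sigma&=-\tfrac12(u_1+u_2)\cdot\nabla\sigma+|k|\Phi-\nu\sigma,\\
 \pa_t(\rho_1-\rho_2)&=-\tfrac12\nabla\cdot\big((\rho_1+\rho_2)\nabla\sigma+(\rho_1-\rho_2)(u_1+u_2)\big).
\end{align*}
The terms containing $u_1+u_2$ cancel in $\dd Q/\dd t$, and
\begin{equation}\label{eq:LL}
 \frac{\dd Q}{\dd t}+\nu Q=\frac12\int(\rho_1+\rho_2)|\nabla\sigma|^2\,\dd x+|k|\int|\nabla\Phi|^2\,\dd x,\qquad Q(0)=0.
\end{equation}
Assume that the initial velocities differ. Then $e^{\nu t}Q$ is positive and nondecreasing for $t>0$.

\medskip\noindent\textbf{Step 4:} The contradiction. If $\psi\equiv0$, then $\nu=0$. Since $Q\le C\|\nabla\Phi\|_{L^2}$, identity \eqref{eq:LL} gives $\dd Q/\dd t\ge Q^2/C$. Hence $Q$ blows up in finite time, which is impossible.

Now let $c$ be constant, and consider either solution. Along characteristics, $y=\rho^{-1/n}$ satisfies $y'=y\theta/n$. By \eqref{eq:theta} and convexity,
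\[
 y''+\nu y'\le-\frac{|k|}n\big(y^{1-n}-cy\big)\le-|k|c\,z,\qquad z:=c^{-1/n}-y.
\]
Put $\gamma=\frac12\big(\nu+\sqrt{\nu^2+4|k|c}\big)>\nu$ and $p=z'+\gamma z$. The last inequality reads $p'\ge(\gamma-\nu)p$. If $p$ were ever positive, then $z\to\infty$, whereas $z<c^{-1/n}$. Hence $p\le0$, and $z(t)\le z(0)e^{-\gamma t}$. It follows that $\rho\le c+Ce^{-\gamma t}$. By \eqref{A1}, $\|\rho-c\|_{L^1}\le Ce^{-\gamma t}$. Therefore $e^{\nu t}Q\le Ce^{(\nu-\gamma)t}\to0$, which is again a contradiction.

The set $\{T_*<\infty\}$ is open by Step 2. It is dense because adding any small nonzero gradient to the velocity of a global solution produces blowup. By Theorem \ref{thm:criterion}(i), the density is unbounded at each such blowup.
\end{proof}

\section{Auxiliary spectral analysis}\label{sec:spectral}
In this section $\psi$ is constant and the flow is irrotational. The symmetric matrix $\Mt=M+\frac\nu2\mathrm{Id}$ satisfies
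\[
 \Mt'+\Mt^2=\Ht:=H+\tfrac{\nu^2}4\mathrm{Id}.
\]
Let $\lambda_1\le\dots\le\lambda_n$ be its eigenvalues along a characteristic. They are locally Lipschitz in time. For small $\epsilon$ of either sign, the ordered eigenvalues of $\Mt-\epsilon\Mt^2$ are $\lambda_i-\epsilon\lambda_i^2$. Weyl's inequality then gives, at every $t$,
\begin{equation}\label{eq:weyl}
 \big|\lambda_i(t+\epsilon)-\lambda_i(t)+\epsilon\lambda_i(t)^2\big|\le|\epsilon|\,\nm{\Ht(t)}+o(\epsilon).
\end{equation}
In particular, $|\lambda_i'+\lambda_i^2|\le\nm\Ht$ almost everywhere.

\subsection{The gap in the blowup rate}

\begin{proof}[Proof of Theorem \ref{thm:structure}(ii)]
Suppose $\beta<2$, and choose $b\in(1,2)$ with $\nm\rho\le C(T-t)^{-b}$. By part (i), it suffices to improve $b$ to $1$. Proposition \ref{prop:riesz}(b) with $a=1$ gives $\nm\Ht\le C(T-t)^{\kappa-2}$, where $\kappa=1-b/2>0$.

Introduce $\tau=-\log(T-t)$ and $\mu_i=(T-t)\lambda_i$, and let a dot denote $\dd/\dd\tau$. Then
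\begin{equation}\label{eq:mu}
 |\dot\mu_i+\mu_i+\mu_i^2|\le g(\tau):=Ce^{-\kappa\tau},\qquad\frac{\dot\rho}\rho=-\sum_{i=1}^n\mu_i+\frac{n\nu}2e^{-\tau}.
\end{equation}
All the bounds below are uniform over characteristics.

\medskip\noindent\textbf{Step 1:} The largest eigenvalue. The function $z=\max\{\mu_n,0\}$ satisfies $\dot z\le-z+g$. Hence $z\to0$ and $\int z\,\dd\tau\le C$.

\medskip\noindent\textbf{Step 2:} The smallest eigenvalue. The function $z=-1-\mu_1$ satisfies $\dot z\ge z^2+z-g$. Suppose $z>g$ at some time. Since $g$ decreases, this inequality persists and $\dot z\ge z^2$. Then $z$ blows up at a finite $\tau$, that is, before time $T$. This is impossible, so $\mu_1\ge-1-g$.

\medskip\noindent\textbf{Step 3:} The second eigenvalue. Choose $\epsilon\in(0,\frac12)$ with $2(1-\epsilon)>b$, and choose $\tau_0$ with $g(\tau_0)<\epsilon(1-\epsilon)$. If $\mu_2\le-1+\epsilon$ throughout $[\tau_0,\tau_1]$, then \eqref{eq:mu} and Step 1 give
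\[
 C^{-1}e^{2(1-\epsilon)(\tau_1-\tau_0)}\le\rho(\tau_1)\le Ce^{b\tau_1}.
\]
This bounds $\tau_1$. So there is a fixed $\tau_*$ such that on every characteristic $\mu_2>-1+\epsilon$ at some time in $[\tau_0,\tau_*]$. It cannot fall below that level afterwards, because near the level $\dot\mu_2\ge-\mu_2-\mu_2^2-g>0$. For $\tau\ge\tau_*$, the function $z=\max\{-\mu_2,0\}$ thus satisfies $z\le1-\epsilon$ and $\dot z\le-\epsilon z+g$. Hence $z\to0$ and $\int_{\tau_*}^\infty z\,\dd\tau\le C$.

\medskip
By Steps 2 and 3, $\dot\rho/\rho\le1+f$ for $\tau\ge\tau_*$, where $f\ge0$ and $\int f\,\dd\tau\le C$. Therefore $\rho\le Ce^\tau=C(T-t)^{-1}$.
\end{proof}

\subsection{Stability of simple caustics}

\begin{proof}[Proof of Theorem \ref{thm:structure}(iii)]
Set $\Lambda(t)=\max_x(-\lambda_1)$ and $\epsilon=1/(8n)$. Consider first a solution that forms a simple caustic at $T$. The preceding proof shows that $\mu_2,\dots,\mu_n\to0$ uniformly, and that $\mu_1\ge-1-g$. On $\Gamma$ we have $(T-t)\theta\to-1$, so $\mu_1\to-1$ there. Hence $(T-t)\Lambda\to1$. Using also \eqref{eq:riesz}, we find $K$ such that at every time $t_0$ sufficiently close to $T$,
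\begin{equation}\label{eq:open}
 \max_{i\ge2}\nm{\lambda_i}<\epsilon\Lambda,\qquad\nm\rho<K\Lambda,\qquad1+[\rho]+[M]<\Lambda^K.
\end{equation}

Fix such a $t_0$. By Proposition \ref{prop:LWP}, \eqref{eq:open} also holds at $t_0$ for all solutions with nearby data in $\D$, and their value $\Lambda_0=\Lambda(t_0)$ exceeds $\frac12(T-t_0)^{-1}$. From now on we work with one of these solutions and call its lifespan $\widetilde T$. The constants below do not depend on $t_0$, so we may take $\Lambda_0$ as large as we need.

By \eqref{eq:potential} and \eqref{eq:open}, $\nm{\Ht(t_0)}\le C\Lambda_0\log\Lambda_0$. Let $[t_0,t_1)\subset[t_0,\widetilde T)$ be the maximal interval on which
\begin{equation}\label{eq:boot}
 \nm\Ht\le\Lambda^{3/2}.
\end{equation}
The function $\Lambda$ is locally Lipschitz. Applying \eqref{eq:weyl} on a characteristic that attains the maximum, with increments of both signs, gives $|\Lambda'-\Lambda^2|\le\Lambda^{3/2}$ almost everywhere. Thus
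\begin{equation}\label{eq:Lambda}
 (1-\epsilon)\Lambda^2\le\Lambda'\le2\Lambda^2,\qquad t_1\le t_0+2/\Lambda_0.
\end{equation}

For $i\ge2$, the ratio $r=\lambda_i/\Lambda$ satisfies $r'=-\Lambda r(1+r)+O(\Lambda^{1/2})$ while $|r|\le1$. Hence $|r|\le\epsilon$ persists. This gives $\nm M\le C\Lambda$ and
\[
 \frac{\rho'}\rho\le(1+n\epsilon)\Lambda\le\frac54\,\frac{\Lambda'}\Lambda,\qquad\text{so that}\quad\nm\rho\le K\Lambda^{5/4}.
\]
By \eqref{eq:Lambda}, the time interval on which $2^j\Lambda_0\le\Lambda\le2^{j+1}\Lambda_0$ has length at most $\delta_j=(2^j\Lambda_0)^{-1}$. Lemma \ref{lem:holder} applies on it with $\delta=\delta_j$ and a constant independent of $j$. Starting from \eqref{eq:open} and iterating, we obtain $\log(e+[\rho])\le C\log\Lambda$. Therefore, by \eqref{eq:potential},
\[
 \nm\Ht\le C\Lambda^{5/4}\log\Lambda\le\tfrac12\Lambda^{3/2}.
\]
This improves \eqref{eq:boot}, so $t_1=\widetilde T$ and $t_0<\widetilde T\le t_0+2/\Lambda_0$.

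By \eqref{eq:old} and $\nm M\le C\Lambda$, the increasing function $\Lambda$ tends to infinity at $\widetilde T$. Then \eqref{eq:Lambda} gives $\Lambda\le2/(\widetilde T-t)$, and so $\beta\le\frac54$. By part (ii), the singularity is a simple caustic. Finally, $|\widetilde T-T|\le4(T-t_0)$. Since $t_0$ can be taken arbitrarily close to $T$, the lifespan is continuous.
\end{proof}

\section{Extensions}\label{sec:extension}
We close with the questions that our method does not settle.

\subsection{Vorticity in three dimensions}
For $n\ge3$ and rotational data, we have not excluded a singularity with bounded density. Theorem \ref{thm:criterion}(iii) shows that its vorticity would have to outgrow $(T_*-t)^{-a}$ for every $a<3$ along a sequence of times.

\subsection{Vacuum}
A nonconstant protocol generates vorticity. Vorticity generated at low density is amplified by later compression, which accounts for the term $1/\rho$ in Theorem \ref{thm:criterion}(ii). We do not know whether this term can be removed.

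\subsection{Repulsive thresholds}
For $k>0$ we give no explicit subcritical region, and we do not know whether $\beta>2$ can occur. Theorem \ref{thm:criterion}(i) reduces the construction of such a region to an upper bound on the density.

\appendix

\section{Local well-posedness}\label{sec:LWP}
We recall the estimates behind Proposition \ref{prop:LWP}. Solutions are constructed from them by the usual iteration; see \cite[Chapter 2]{Majda}, and \cite[Appendix A]{LTW} for the 1D system.

Let $E=1+\|\rho\|_{H^s}^2+\|u\|_{H^{s+1}}^2$. For $|\alpha_1|+|\alpha_2|\le s$, the Gagliardo-Nirenberg inequality gives
\[
 \|\pa^{\alpha_1}f\,\pa^{\alpha_2}g\|_{L^2}\le C\big(\nm f\|g\|_{H^s}+\nm g\|f\|_{H^s}\big).
\]
With $f=\nabla u$ and $g=\rho$ or $g=\nabla u$, this controls all the commutators in the transport terms. The forces gain one derivative on $\rho$:
\begin{gather*}
 \|\nabla\phi\|_{H^{s+1}}\le C(1+\|\rho\|_{H^s}),\\
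 \|\psi*(\rho u)-\nu u\|_{H^{s+1}}\le C\big(1+\nm\rho+\nm u\big)E^{1/2}.
\end{gather*}
Consequently
\[
 \frac{\dd E}{\dd t}\le C\big(1+\nm\rho+\nm u+\nm{\nabla u}\big)E.
\]
Sobolev embedding turns this into a local a priori bound. If $\nm{\nabla u}$ is integrable on $(0,T_*)$, then $\rho$ is bounded by \eqref{eq:M}, and $u$ is bounded as explained after \eqref{U}. Hence $E$ is bounded and the solution continues, which proves \eqref{eq:old}.

The difference of two solutions satisfies a linear Gr\"onwall inequality in $L^2\times H^1$. Its coefficient is controlled by their $W^{1,\infty}\times W^{2,\infty}$ norms, and this gives uniqueness. Interpolation with the bound on $E$ gives continuous dependence in $H^{s'}\times H^{s'+1}$ for $\frac n2+1<s'<s$. A continuity argument extends this to every $[0,t_0]\subset[0,T_*)$.

\end{document}
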